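\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Regular flat models of quadric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sect.intro}
The subject of this paper is the existence of birational models that are flat and have smooth total space, for fibrations in quadrics and, more generally, in hypersurfaces. We work over an algebraically closed field $k$ of characteristic zero.

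Either requirement can be met on its own, by flattening or by resolution of singularities. The toroidal models of Abramovich and Karu \cite{AK} are flat over a smooth base, with quotient singularities on the total space. These can be avoided after an alteration of the base \cite{ALT}. Birational modification alone is not enough for finite covers, as Abhyankar showed \cite{abhyankar}. Brosnan \cite{brosnan} asks which smooth families have a regular flat compactification over a given base, and finds an obstruction in local intersection cohomology.

More is true for special classes of fibers. By Sarkisov's theorem \cite{sarkisov} (see also \cite{oesinghaus}), a conic bundle over a base of any dimension has a flat model with smooth total space, after the base is blown up. The same holds for Brauer--Severi surface bundles \cite{maeda}, \cite{KTsurf} and for elliptic threefolds with a section \cite{miranda}.

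Quadric bundles are the natural next case, given their role in rationality problems \cite{CTO}, \cite{HPT}. For quadric surfaces over a two-dimensional base, flat models with prescribed singularities have been constructed by Kresch and Tschinkel \cite{KTinv} and by Levchenko \cite{levchenko}, using root stacks. As far as we know, the question whether Sarkisov's theorem extends to quadrics has remained open in every relative dimension $n\ge 2$. We show that it does not extend, for any such $n$. The simplest example is
\begin{equation}
\label{eqn.example}
x_0^2+t_2x_1^2+t_3x_2^2+t_1t_2t_3x_3^2=0,
\end{equation}
where $t_1$, $t_2$, $t_3$ are local coordinates at a point of a threefold.

We place no restriction on the singular fibers of a model. Recall that the \emph{index} $\ind(Y)$ of a proper scheme $Y$ over a field is the greatest common divisor of the degrees of its closed points.

\begin{defi}
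Let $S$ be a smooth variety with function field $K$, and $Y$ a smooth proper geometrically integral variety over $K$. Consider proper morphisms of smooth varieties
\[ X\xrightarrow{\,f\,} S'\xrightarrow{\,\rho\,} S, \]
with $f$ flat, and let $Y'$ be the generic fiber of $f$. They form
\begin{itemize}
\item a \emph{regular flat model} of $Y$ over $S$, if $\rho$ is birational and $Y'$ is birational to $Y$;
\item a \emph{regular flat model at a prime $p$}, if $\rho$ is surjective and generically finite of degree prime to $p$, and for every field extension $E$ of $k(S')$ we have $p\mid\ind(Y'_E)$ exactly when $p\mid \ind(Y_E)$.
\end{itemize}
\end{defi}

By the Lang--Nishimura lemma, a regular flat model is a regular flat model at every prime. The second notion also allows $Y'$ to be stably birational to $Y$, or to be an alteration of $Y$ of degree prime to $p$.

Our results are as follows.
\begin{itemize}
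\item Over every $S$ of dimension $d$, and for every $n$ with $4\le n+2\le 2^{d-1}$, there is an $n$-dimensional quadric with no regular flat model at $2$. Similar examples exist in all higher degrees (Theorem \ref{thm.hypersurfaces}). Among nonlinear hypersurfaces of positive dimension, Sarkisov's theorem therefore holds for conics only.
\item For suitable $S$, e.g., a smooth quartic threefold, there is no model even when $\rho$ is allowed to be an arbitrary birational map (Proposition \ref{prop.anybase}).
\item For quadric surfaces with normal crossing ramification, over a base of any dimension, we give a necessary and sufficient condition for the existence of a regular flat model (Theorem \ref{thm.criterion}).
\end{itemize}

The obstruction comes from intersection theory with integer coefficients. It compares the multiplicities of the fiber over one subvariety of the base with the index of the fiber over another. It is not detected by the obstruction of \cite{brosnan}, which vanishes for quadrics of odd dimension, since their cohomology has trivial monodromy.

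\begin{rema}
When $n+2>2^d$, every $n$-dimensional quadric over $K$ is rational by the Tsen--Lang theorem, so $\PP^n\times S$ is a regular flat model. We do not decide the range $2^{d-1}<n+2\le 2^d$, $d\ge 3$. Thus the least dimension of a base carrying a counterexample is determined exactly for $n=2$, and up to an error of one for $n\ge 3$.
\end{rema}

Section \ref{sect.index} establishes the obstruction (Theorem \ref{thm.obstruction}). In Section \ref{sect.twists} it is applied to families that are smooth over a root stack. Section \ref{sect.quadrics} describes the degenerations of quadric surfaces and constructs a model whenever the obstruction is absent.

\section{Indices and multiplicities of fibers}
\label{sect.index}
Let $f\colon X\to S$ be a flat proper morphism of smooth varieties, of relative dimension $n$. To a subvariety $Z\subset S$ with generic point $z$ we attach two integers:
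\begin{itemize}
\item $i(Z)$, the index of the $k(Z)$-scheme $X_z$;
\item $m(Z)$, the greatest common divisor of the multiplicities of the irreducible components of $X_z$.
\end{itemize}
By flatness, every component of $f^{-1}(Z)$ dominates $Z$. Hence
\[ f^*[Z]=m(Z)\,\Gamma \]
for a cycle $\Gamma$ with integer coefficients, supported on $f^{-1}(Z)$.

\begin{prop}
\label{prop.divides}
Let $D\subset S$ be a prime divisor not containing $Z$. Then the cycle $i(D)\,(D\cdot Z)$ is divisible by $m(Z)$.
\end{prop}

\begin{proof}
Take a closed point of the fiber over the generic point of $D$, of degree $r$. Let $P\subset X$ be its closure and $g\colon P\to S$ the restriction of $f$, so that $g_*[P]=r[D]$. Since $S$ and $X$ are smooth, we have the refined intersection products of \cite[\S 8.1]{fulton}, with integer coefficients. Associativity and compatibility with flat pullback \cite[Props.\ 8.1.1, 8.1.2]{fulton} give
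\[ [P]\cdot_g[Z]=[P]\cdot f^*[Z]=m(Z)\,([P]\cdot\Gamma) \]
in $\CH_{\dim Z-1}(g^{-1}(Z))$. By the projection formula,
\[ r\,(D\cdot Z)=m(Z)\,g_*([P]\cdot \Gamma) \]
in $\CH_{\dim Z-1}(D\cap Z)$. This group is free on the irreducible components of $D\cap Z$, so we have an equality of cycles. To conclude, write $i(D)$ as an integer combination of degrees $r$.
\end{proof}

Multiplicities can be bounded in terms of the generic fiber. The following slicing argument is standard over a discrete valuation ring; see \cite[\S 9.1]{BLR}, and \cite{GLL} for much more on indices and multiplicities.

\begin{prop}
\label{prop.slice}
Let $R$ be the strict henselization of $\cO_{S,z}$, and $E$ its fraction field. Then $\ind(X_E)$ divides $m(Z)$.
\end{prop}

\begin{proof}
Let $F$ be the closed fiber of $X_R$. It is Cohen--Macaulay, and since $k(Z)$ is perfect, its components have the same multiplicities as those of $X_z$. Fix a component, of multiplicity $\mu$, and a closed point $x$ on it at which $F_{\mathrm{red}}$ is smooth. Lift a regular system of parameters of $F_{\mathrm{red}}$ at $x$ to $y_1,\dots,y_n\in\cO_{X_R,x}$. These form a regular sequence in $\cO_{F,x}$, and by the associativity formula for multiplicities the quotient has length $\mu$. So
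\[ B:=\cO_{X_R,x}/(y_1,\dots,y_n) \]
is flat over $R$, with closed fiber of length $\mu$. As $R$ is henselian, $B$ is finite, hence free of rank $\mu$. Now $\Spec(B\otimes_RE)$ defines a zero-cycle of degree $\mu$ on $X_E$.
\end{proof}

We next put these two facts in a form that survives modification of the base. Let $S$ be a smooth variety with function field $K$, let $Y$ be smooth, proper, and geometrically integral over $K$, and let $p$ be a prime. We define
\[ R_p(Y)\subset K^\times/K^{\times p} \]
to be the subgroup generated by those $b\in K^\times$ for which $Y$ has index prime to $p$ over $K(\sqrt[q]{b})$, for some power $q$ of $p$.

A \emph{valuation along} a subvariety $Z\subset S$ will mean a valuation $v$ of $K$, of any rank, whose valuation ring dominates $\cO_{S,Z}$ and has residue field $k(Z)$. For instance, a regular system of parameters of $\cO_{S,Z}$ determines a lexicographic valuation along $Z$, and the values of the parameters form a basis of its value group. We write $K_v^{sh}$ for the fraction field of the strict henselization of the valuation ring.

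\begin{theo}
\label{thm.obstruction}
Let $v$ be a valuation along $Z\subset S$. Suppose that
\begin{itemize}
\item[(a)] the index of $Y$ over $K_v^{sh}$ is divisible by $p$;
\item[(b)] there is a unit $t$ of $\cO_{S,Z}$, with class in $R_p(Y)$, such that the cycle $\dv(t|_Z)$ is not divisible by $p$.
\end{itemize}
Then $Y$ has no regular flat model at $p$ over $S$.
\end{theo}

\begin{proof}
Let $X\to S'\to S$ be such a model, and $K':=k(S')$. In residue characteristic zero, $[K':K]$ is the sum, over the extensions of $v$ to $K'$, of ramification index times residue degree \cite[Ch.\ VI, \S 12]{ZS}. So there is an extension $v'$ for which both are prime to $p$. The degree of $(K')_{v'}^{sh}$ over $K_v^{sh}$ is the ramification index. By (a), the index of $Y$ over $(K')_{v'}^{sh}$ is divisible by $p$.

Let $Z'\subset S'$ be the center of $v'$, which exists by properness. The field $k(Z')$ lies between the residue fields of $v$ and $v'$, so $Z'\to Z$ is generically finite of degree prime to $p$. The inclusion of $\cO_{S',Z'}$ in the valuation ring of $v'$ extends to strict henselizations. This extension is injective, since $\cO_{S',Z'}^{sh}$ is a domain, algebraic over $\cO_{S',Z'}$. Hence the fraction field $E$ of $\cO_{S',Z'}^{sh}$ embeds in $(K')_{v'}^{sh}$. It follows that $p$ divides $\ind(Y_E)$, and therefore $\ind(X_E)$. By Proposition \ref{prop.slice},
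\begin{equation}
\label{eqn.pm}
p\mid m(Z').
\end{equation}

The function $t$ is a unit at the generic point of $Z'$, and
\[ \dv(t|_{Z'})=\sum_D\ord_D(t)\,(D\cdot Z'), \]
where $D$ runs over the components of the divisor of $t$ on $S'$. The left side pushes forward to $\deg(Z'/Z)\dv(t|_Z)$, by \cite[Prop.\ 1.4]{fulton}. By (b), there is a $D$ such that neither $\ord_D(t)$ nor $D\cdot Z'$ is divisible by $p$.

As the class of $t$ lies in $R_p(Y)$, one of the generators $b$ of this group has $\ord_D(b)$ prime to $p$. For a suitable power $q$ of $p$, the generic fiber of $X\to S'$ has a zero-cycle of degree prime to $p$ over $K'(\sqrt[q]{b})$. This field is totally ramified along $D$, so the integral closure of $\cO_{S',D}$ in it is a discrete valuation ring with residue field $k(D)$. Specialization over this ring preserves degrees of zero-cycles. Hence $i(D)$ is prime to $p$. Together with \eqref{eqn.pm}, this contradicts Proposition \ref{prop.divides}.
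\end{proof}

\section{Twisted families}
\label{sect.twists}
The varieties in this section become constant after extracting roots of local coordinates, so they extend locally to smooth families over a root stack. Such families are the starting point of the constructions in \cite{KTsurf} and \cite{oesinghaus}. We will see that in general no birational modification turns them into regular flat families over a variety.

We begin with diagonal forms, for which the relevant valuation argument is classical.

\begin{prop}
\label{prop.diagonal}
Let $n\ge 1$, and let $Y\subset\PP^{n+1}_K$ be defined by
\begin{equation}
\label{eqn.diagonal}
a_0x_0^e+\dots+a_{n+1}x_{n+1}^e=0,\qquad a_j\in K^\times.
\end{equation}
Then every ratio $a_i/a_j$ lies in $R_p(Y)$. Let $v$ be a valuation along a subvariety of $S$, with value group $\Lambda$, and $q$ a power of $p$ dividing $e$. If the $v(a_j)$ are pairwise distinct in $\Lambda/q\Lambda$, then the index of $Y$ over $K_v^{sh}$ is divisible by $p$.
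\end{prop}

\begin{proof}
Put $b:=a_i/a_j$, with $i\ne j$. Since $-1$ is an $e$th power in $k$, there is a point on $Y$ over $K(\sqrt[e]{b})$. If $q'$ is the largest power of $p$ dividing $e$, this field has degree prime to $p$ over $K(\sqrt[q']{b})$, by Kummer theory. This proves the first claim.

A finite extension of $K_v^{sh}$ of degree prime to $p$ has a value group $\Lambda'$ in which $\Lambda$ has index prime to $p$. So $\Lambda/q\Lambda\cong\Lambda'/q\Lambda'$. For any $x_j$ in this extension, the nonzero terms of \eqref{eqn.diagonal} have distinct valuations, so there is no nontrivial solution.
\end{proof}

For the rest of this section we fix the following data:
\begin{itemize}
\item a smooth variety $S$ of dimension $d$, a closed point $s\in S$, and regular parameters $t_1,\dots,t_d$ at $s$;
\item the irreducible curve $Z$ defined near $s$ by $t_2=\dots=t_d=0$;
\item the lexicographic valuation $v$ along $Z$ given by $t_2,\dots,t_d$.
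\end{itemize}
The function $t_1|_Z$ has a simple zero at $s$. So condition (b) of Theorem \ref{thm.obstruction} holds as soon as $t_1\in R_p(Y)$.

\begin{theo}
\label{thm.hypersurfaces}
Let $n\ge 1$ and $e\ge 2$, and let $q$ be a power of a prime $p$ such that
\[ q\mid e,\qquad n+2\le q^{d-1},\qquad (q,n)\ne(2,1). \]
Then there is a smooth hypersurface of degree $e$ and dimension $n$ over $k(S)$ that has no regular flat model at $p$ over $S$.
\end{theo}

\begin{proof}
If $q=2$, then $n\ge 2$ and $d\ge 3$, and we put
\[ (a_0,a_1,a_2,a_3):=(1,\,t_2,\,t_3,\,t_1t_2t_3). \]
If $q\ge 3$, then $d\ge 2$, and we put
\[ (a_0,a_1,a_2):=(1,\,t_2,\,t_1t_2^2). \]
In both cases the valuations are distinct in $\Lambda/q\Lambda$, a group of order $q^{d-1}$. We choose the remaining $a_j$ among the monomials in $t_2,\dots,t_d$ so that this remains true, and define $Y$ by \eqref{eqn.diagonal}. By Proposition \ref{prop.diagonal}, condition (a) holds, and every $a_j=a_j/a_0$ lies in $R_p(Y)$. Hence so does $t_1$, which equals $a_3/(a_1a_2)$, respectively $a_2/a_1^2$. Now apply Theorem \ref{thm.obstruction}.
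\end{proof}

\begin{coro}
Let $e\ge 2$ and $n\ge 1$. Every smooth hypersurface of degree $e$ and dimension $n$, over the function field of every smooth projective variety $S$, has a regular flat model over $S$ if and only if $(e,n)=(2,1)$.
\end{coro}

\begin{proof}
The case of conics is \cite{sarkisov}. In the other cases Theorem \ref{thm.hypersurfaces} applies for large $d$, because every $e\ge 3$ is divisible by a prime power $q\ge 3$.
\end{proof}

There is a general criterion in terms of the stabilizer action over the root stack. Let $G:=\mu_p^d$ act on a smooth projective variety $F$ over $k$. We identify $G$ with the Galois group of $L:=K(\sqrt[p]{t_1},\dots,\sqrt[p]{t_d})$ over $K$, and write $\chi_1,\dots,\chi_d$ for its coordinate characters. The \emph{twist} of $F$ is
\[ Y:=(F\times\Spec(L))/G. \]
Its points over an extension $E/K$ are the $G$-equivariant morphisms $\Spec(L\otimes_KE)\to F$. We relate these to fixed points as in \cite{RY}.

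\begin{theo}
\label{thm.twist}
Suppose that $\ker(\chi_1)$ has no fixed point on $F$, and that $\chi_1$ is a product of characters whose kernels have fixed points on $F$. Then the twist of $F$ has no regular flat model at $p$ over $S$.
\end{theo}

\begin{proof}
The kernel of $\prod\chi_i^{c_i}$ has fixed field $K(\sqrt[p]{b})$, where $b=\prod t_i^{c_i}$. A fixed point of this kernel gives a point of $Y$ over $K(\sqrt[p]{b})$. So the second hypothesis implies $t_1\in R_p(Y)$.

To check (a), let $E/K_v^{sh}$ be finite of degree prime to $p$. Then $t_1$ is a $p$th power in $E$, and $E':=E(\sqrt[p]{t_2},\dots,\sqrt[p]{t_d})$ is a totally ramified Galois extension of $E$ with group $H:=\ker(\chi_1)$. A point of $Y$ over $E$ would give an $H$-equivariant morphism $\Spec(E')\to F$. This extends to the valuation ring of $E'$, on whose residue field $H$ acts trivially. The closed point would then map to $F^H$, which is empty. We conclude by Theorem \ref{thm.obstruction}.
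\end{proof}

\begin{rema}
This covers del Pezzo surfaces of degree $4$ over threefolds. Let $F\subset\PP^4$ be a smooth intersection of two diagonal quadrics, with $\mu_2^3$ acting on the coordinates by $(1,1,\chi_2,\chi_3,\chi_1\chi_2\chi_3)$. The fixed locus of $\ker(\chi_1)$ in $\PP^4$ consists of a coordinate line and three coordinate points, and is disjoint from $F$. The kernels of $\chi_2$, $\chi_3$, and $\chi_1\chi_2\chi_3$ each fix a plane, which meets $F$.
\end{rema}

As in Sarkisov's theorem, we have required the base of a model to dominate $S$. This matters. The family \eqref{eqn.example} is the pullback, by a birational morphism $\A^3\to\PP^3$, of the universal diagonal quadric surface, which is flat and has smooth total space. For many $S$, however, the requirement can be dropped.

\begin{prop}
\label{prop.anybase}
Let $S$ be projective, and $Y$ one of the varieties constructed in Theorems \ref{thm.hypersurfaces} and \ref{thm.twist}. Suppose that either
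\begin{itemize}
\item[(1)] no rational curve on $S$ passes through $s$, or
\item[(2)] $S$ is a smooth quartic threefold and $Z$ is not rational.
\end{itemize}
Then $Y$ is not stably birational to the generic fiber of any flat morphism $X\to S'$ of smooth projective varieties with $k(S')=K$.
\end{prop}

Condition (1) holds at a very general point of any complex variety that is not uniruled. In (2) we may take for $Z$ a smooth plane section, and then the total space of \eqref{eqn.example} is a rationally connected fivefold. We do not know whether there are quadrics with the stated property over a rational function field.

\begin{proof}
Suppose that $X\to S'$ exists. In case (1), let $W$ be the normalized graph of $S'\dashrightarrow S$, and $N\subset W$ the exceptional locus of $W\to S'$. Since $S'$ is smooth, a general point of each component of $N$ lies on a rational curve contracted in $S'$ \cite[Prop.\ 1.43]{debarre}. By specialization, so does every point of $N$. These curves are not contracted in $S$, so the image of $N$ in $S$ does not contain $s$. Let $U\subset S$ be the complement of this image. Then $W\times_SU$ is an open subset of $S'$, proper over $U$. This contradicts Theorem \ref{thm.obstruction}, applied to $U$.

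In case (2), we run a minimal model program on $S'$ \cite{KM}. It ends with a Mori fiber space, which is $S$ itself by birational superrigidity \cite{IM}, \cite{corti}. We claim that on each model in this sequence, the local ring at the center of $v$ dominates $\cO_{S,Z}$. Its residue field is then $k(Z)$, so the center is an irrational curve. The claim holds on $S$, and it passes from the target to the source of a divisorial contraction. It also passes backward across a flip, because flipped curves are rational.

So $v$ is a valuation along a curve $Z'\subset S'$ birational to $Z$, and $t_1$ is a unit of $\cO_{S',Z'}$. Moreover, $t_1$ has a simple zero on some branch of $Z'$, at a point $s'$. Choose a connected \'etale neighborhood $S''\to S'$ of $s'$ that separates the branches of $Z'$, and let $Z''\subset S''$ be the curve corresponding to this branch. Then $\dv(t_1|_{Z''})$ has a coefficient equal to $1$. The valuation $v$ extends to a valuation along $Z''$ with the same strict henselization. Now $X\times_{S'}S''\to S''$ contradicts Theorem \ref{thm.obstruction}, applied to $S''$.
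\end{proof}

\section{Quadric surface bundles}
\label{sect.quadrics}
Let $S$ be a smooth variety of any dimension, and $Y$ the quadric surface
\[ a_0x_0^2+a_1x_1^2+a_2x_2^2+a_3x_3^2=0,\qquad a_j\in K^\times. \]
For a prime divisor $D\subset S$ we put
\[ \varepsilon(D):=(\ord_D(a_0),\dots,\ord_D(a_3))\in\F_2^4/\langle(1,1,1,1)\rangle. \]
We call $D$ \emph{ramified} if $\varepsilon(D)\ne 0$. By resolution of singularities, after blowing up $S$ we may arrange that the ramified divisors $D_1,\dots,D_r$ form a simple normal crossing divisor. We assume from now on that this holds on $S$.

The quadric extends to a smooth family over the iterated square root stack along the $D_i$. The stabilizer over $D_i$ acts by the change of signs $\varepsilon(D_i)$, which we view as a partition of $\{0,1,2,3\}$ into two parts. There are two possibilities.
\begin{itemize}
\item \emph{Type I:} The parts have sizes $1$ and $3$. The involution fixes a conic.
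\item \emph{Type II:} Both parts have size $2$. The involution has four fixed points.
\end{itemize}
Let $J_i$ be the part of size $1$ in Type I, and a chosen part in Type II. Then there are divisors $N$, $M_0,\dots,M_3$ such that
\begin{equation}
\label{eqn.divisors}
\dv(a_j)=N+2M_j+\sum_{i\,:\,j\in J_i}D_i.
\end{equation}

We call a point of $S$ \emph{obstructed} if it lies on a divisor of Type I and on two divisors of Type II with different partitions. The origin in \eqref{eqn.example} is an example. When there are no obstructed points, we build a model as follows.
\begin{itemize}
\item[(1)] Blow up strata until, at every point, the vectors $\varepsilon(D_i)$ of the ramified divisors through that point are linearly independent.
\item[(2)] Extend $Y$ to a quadric surface bundle $X_0$, using \eqref{eqn.divisors}.
\item[(3)] Blow up, one after another, the double covers of the Type II divisors along which $X_0$ is singular.
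\end{itemize}
Over a surface, models of the kind produced in (2) are studied in \cite{KTinv} and \cite{levchenko}. The most complicated singularity met in (3) is resolved in the same way in \cite[\S 5]{HPT}.

\begin{theo}
\label{thm.criterion}
With the above notation, the following are equivalent.
\begin{itemize}
\item[(i)] No point of $S$ is obstructed.
\item[(ii)] There are a composite $S'\to S$ of blow-ups with smooth centers and a flat projective morphism $X\to S'$, with $X$ smooth, whose generic fiber is isomorphic to $Y$.
\item[(iii)] $Y$ has a regular flat model at $2$ over $S$.
\end{itemize}
\end{theo}

\begin{proof}
Clearly (ii) implies (iii).

Suppose that $s$ is an obstructed point, lying on $D_1$ of Type I and on $D_2$, $D_3$ of Type II with different partitions. Let $t_i$ be a local equation of $D_i$ at $s$. Let $Z$ be the component of $D_2\cap D_3$ through $s$, and $v$ the lexicographic valuation along $Z$ given by $t_2$, $t_3$. By \eqref{eqn.divisors},
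\[ a_j=c\,g_j^2\,w_j\prod_{i\,:\,j\in J_i}t_i, \]
with $c$, $g_j\in K^\times$ and $w_j\in\cO_{S,s}^\times$. We have $v(t_i)=0$ for $i\ne 2,3$. Two different partitions of Type II together separate all four indices, so the $v(a_j)$ are pairwise distinct modulo $2$. Let $t$ be the product of $w_0w_1w_2w_3$ and the $t_i$ of Type I. Modulo squares, $t$ is equal to $(a_0/a_1)(a_2/a_3)$. It is a unit of $\cO_{S,Z}$, and $t|_Z$ vanishes to order one along the component of $Z\cap D_1$ through $s$. By Proposition \ref{prop.diagonal} and Theorem \ref{thm.obstruction}, (iii) fails.

It remains to carry out the three steps, assuming (i).

\medskip
\emph{Step (1).} Suppose that $I$ is a nonempty set of indices with
\[ \sum_{i\in I}\varepsilon(D_i)=0\qquad\text{and}\qquad D_I:=\bigcap_{i\in I}D_i\ne\emptyset. \]
We blow up $D_I$. By \eqref{eqn.divisors}, each exceptional divisor has $\varepsilon=\sum_{i\in I}\varepsilon(D_i)=0$. So the ramified divisors on the blow-up are the proper transforms of the $D_i$. They have simple normal crossings, and (i) continues to hold. The intersection indexed by $I$ becomes empty, and empty intersections stay empty. Hence the process terminates, with a variety $S'$ that has the property required in (1). We keep the notation $D_i$, $M_j$, $N$ on $S'$.

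\medskip
\emph{Step (2).} By \eqref{eqn.divisors}, the form $\sum a_jx_j^2$ defines a quadratic form on $\cE:=\bigoplus_j\cO(M_j)$ with values in $\cO(-N)$. Let $X_0$ be its zero locus in the bundle of lines $\PP(\cE)$. \'Etale locally, units are squares, and the coefficient of $x_j^2$ is the product of local equations of those $D_i$ with $j\in J_i$.

We list the possibilities at a closed point of $S'$. The three vectors of Type II sum to zero, so at most two divisors of Type II pass through the point.
\begin{itemize}
\item If there are none, then there are at most three divisors of Type I, and their sets $J_i$ are distinct.
\item If there is one, then each part of its partition contains $J_i$ for at most one divisor of Type I, by linear independence.
\item If there are two, then their sets $J_i$ have exactly one common element, and by (i) there is no divisor of Type I.
\end{itemize}
After permuting the variables we obtain the equations in Table \ref{table.local}. One coefficient is always a unit, so $X_0$ is flat over $S'$. In particular, $X_0$ is integral.

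\begin{table}[ht]
\[
\begin{array}{c|c|c}
\text{case}&\text{divisors of Type II}&\text{equation of }X_0\\ \hline
\text{(A)}&\text{none}&x_0^2+u_1x_1^2+u_2x_2^2+u_3x_3^2\\
\text{(B)}&t=0&x_0^2+u_1x_1^2+t(x_2^2+u_3x_3^2)\\
\text{(C)}&t=0,\ t'=0&x_0^2+tx_1^2+t'x_2^2+tt'x_3^2
\end{array}
\]
\caption{Local equations. Each $u_j$ is either $1$ or a local coordinate, and the coordinates that appear are independent.}
\label{table.local}
\end{table}

\emph{Step (3).} For $D_i$ of Type II, the restriction of the form to $\bigoplus_{j\in J_i}\cO(M_j)$ is divisible by the equation of $D_i$. The quotient defines, over $D_i$, a subscheme $C_i\subset X_0$ that is finite of degree $2$ over $D_i$. We obtain $X$ by blowing up the $C_i$, or their proper transforms, in any fixed order. This does not change the generic fiber. Smoothness may be checked \'etale locally on $S'$.

In case (A), the Jacobian criterion shows that $X_0$ is already smooth.

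In case (B), put $y:=x_2^2+u_3x_3^2$. The singular locus of $X_0$ is the center
\[ C:\quad x_0=x_1=t=y=0. \]
It lies in the chart $x_3=1$. Along $C$, the functions $x_0$, $x_1$, $t$, $y$, together with $u_1$ if $u_1\ne 1$, are part of a coordinate system on $\PP(\cE)$. The equation is $x_0^2+u_1x_1^2+ty=0$. The exceptional divisor of the blow-up of $X_0$ along $C$ is therefore
\[ \xi_0^2+u_1\xi_1^2+\tau\eta=0\qquad\text{in }C\times\PP^3. \]
This is a smooth Cartier divisor, so the blow-up is smooth.

In case (C), the derivatives with respect to $x_0$, $t$, $t'$ show that all singular points lie in the chart $x_3=1$. There we replace the coordinates $t$, $t'$ by $y:=t+x_2^2$ and $y':=t'+x_1^2$. The equation becomes
\[ x_0^2+yy'=x_1^2x_2^2. \]
The singular locus is the union of the two centers
\[ C:\ x_0=y=y'=x_2=0,\qquad C':\ x_0=y=y'=x_1=0. \]
By symmetry we may suppose that $C$ is blown up first. The four charts of the blow-up are obtained from
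\[ \xi_0^2+\eta\eta'=x_1^2\xi_2^2 \]
by setting one of $\xi_0$, $\eta$, $\eta'$, $\xi_2$ equal to $1$. The first three are smooth. The last has equation $\xi_0^2+\eta\eta'=x_1^2$, with singular locus $\xi_0=\eta=\eta'=x_1=0$. This locus is the proper transform of $C'$ and maps isomorphically to $C'$. The transversal singularity is an ordinary double point, which the second blow-up resolves.

Thus $X$ is smooth. Each center is finite over $S'$, and the fibers of each blow-up over its center are quadric surfaces. So all fibers of the projective morphism $X\to S'$ have dimension $2$. A morphism of smooth varieties with fibers of the expected dimension is flat, and (ii) follows.
\end{proof}

\begin{coro}
Let $S$ be a smooth variety. Every smooth quadric surface over $k(S)$ has a regular flat model over $S$ if and only if $\dim(S)\le 2$.
\end{coro}

\begin{proof}
If $\dim(S)\le 2$, we diagonalize the quadric and blow up $S$ until the ramified divisors have simple normal crossings. No point lies on three of them, so Theorem \ref{thm.criterion} provides a model. If $\dim(S)\ge 3$, we apply Theorem \ref{thm.hypersurfaces} with $e=q=n=2$.
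\end{proof}

\begin{thebibliography}{99}

\bibitem{abhyankar}
S. Abhyankar, \emph{Simultaneous resolution for algebraic surfaces}, Amer. J. Math. \textbf{78} (1956), 761--790.

\bibitem{AK}
D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem{ALT}
K. Adiprasito, G. Liu, and M. Temkin, \emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.

\bibitem{BLR}
S. Bosch, W. L\"utkebohmert, and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{brosnan}
P. Brosnan, \emph{Perverse obstructions to flat regular compactifications}, arXiv:1612.01220.

\bibitem{CTO}
J.-L. Colliot-Th\'el\`ene and M. Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem{corti}
A. Corti, \emph{Singularities of linear systems and 3-fold birational geometry}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000, 259--312.

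\bibitem{debarre}
O. Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem{fulton}
W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GLL}
O. Gabber, Q. Liu, and D. Lorenzini, \emph{The index of an algebraic variety}, Invent. Math. \textbf{192} (2013), 567--626.

\bibitem{HPT}
B. Hassett, A. Pirutka, and Yu. Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. \textbf{220} (2018), 341--365.

\bibitem{IM}
V. A. Iskovskikh and Yu. I. Manin, \emph{Three-dimensional quartics and counterexamples to the L\"uroth problem}, Mat. Sb. \textbf{86} (1971), 140--166.

\bibitem{KM}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{KTsurf}
A. Kresch and Yu. Tschinkel, \emph{Models of Brauer--Severi surface bundles}, arXiv:1708.06277.

\bibitem{KTinv}
A. Kresch and Yu. Tschinkel, \emph{Involution surface bundles over surfaces}, arXiv:1807.01592.

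\bibitem{levchenko}
D. Levchenko, \emph{Models of quadric surface bundles}, arXiv:2112.05081.

\bibitem{maeda}
T. Maeda, \emph{On standard projective plane bundles}, J. Algebra \textbf{197} (1997), 14--48.

\bibitem{miranda}
R. Miranda, \emph{Smooth models for elliptic threefolds}, in: The birational geometry of degenerations, Birkh\"auser, 1983, 85--133.

\bibitem{oesinghaus}
J. Oesinghaus, \emph{Conic bundles and iterated root stacks}, arXiv:1709.08552.

\bibitem{RY}
Z. Reichstein and B. Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J. Koll\'ar and E. Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

\bibitem{sarkisov}
V. G. Sarkisov, \emph{On conic bundle structures}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 371--408.

\bibitem{ZS}
O. Zariski and P. Samuel, \emph{Commutative algebra}, Vol.\ II, Van Nostrand, 1960.

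\end{thebibliography}

\end{document}
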